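\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\hb}{\hbar}
\newcommand{\hh}{[\![\hbar]\!]}
\newcommand{\ot}{\otimes}
\newcommand{\ph}{\varphi}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\hOm}{\widehat\Omega}
\newcommand{\Ha}{\mathrm H}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
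\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vect}

\title{$U_\hb(\g,r)$ Invariant Quantization\\ on Manifolds with an Invariant Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We quantize all $\ph$-Poisson (quasi-Poisson) brackets on a $\g$ manifold
with an invariant connection, and classify the quantizations.
In particular, every admissible Poisson bracket on $G/K$, with $K$ any
reductive subgroup, has a $U_\hb(\g,r)$ invariant quantization.
The method also quantizes all proper Poisson actions of connected
Poisson--Lie groups.
An example shows that the connection cannot be dispensed with.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a Lie algebra $\g$ acts on a manifold $M$ by
$\rho:\g\to\Vect(M)$.
Let $r\in\wedge^2\g$ have an invariant Schouten square, and let
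$U_\hb(\g,r)$ be the corresponding Etingof--Kazhdan quantum group.
One looks for star products on $M$ which are invariant under
$U_\hb(\g,r)$.
The Poisson bracket of such a product must be \emph{admissible}
\cite{DGS}.
This means that it equals $s+\rho(r)$, where $s$ is an invariant bivector
field and
\begin{equation}\label{eq:adm}
\tfrac12[s,s]=\rho(\ph),\qquad \ph=-\tfrac12[r,r].
\end{equation}
For any invariant $\ph\in\wedge^3\g$, an invariant solution of the first
equation is called a \emph{$\ph$-Poisson bracket}.
The question is which of these brackets can be quantized.

V.~Ostapenko \cite{Os} treated a family $M_{l\alpha}$ of quotients of a
simple group $G$ by reductive subgroups of maximal rank.
He found the $\ph$-Poisson brackets on them and quantized these by showing,
case by case, that a third cohomology space vanishes.
J.~Donin, D.~Gurevich and S.~Shnider \cite{DGS} had considered semisimple
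coadjoint orbits; see also \cite{DO}.
Dynamical twists and highest weight modules have since given quantizations
for Levi stabilizers, for fixed subgroups of automorphisms, and for other
stabilizers of maximal rank \cite{EE3,EEM,KST,Mu}.
D.~Li-Bland and P.~\v Severa \cite{LS} quantized the brackets obtained by
fusion and reduction from quasi-Poisson-commutative algebras.
P.~Etingof and D.~Kazhdan \cite{EK2} quantized a class of homogeneous spaces
of general Poisson groups.

The closest general results that we know are the following two.
V.~Dolgushev \cite{Do} settled the case $\ph=0$ when there is an invariant
connection.
B.~Enriquez and P.~Etingof \cite{EE1} conjectured that $\ph$-Poisson brackets
are quantizable when the action is free.
G.~Halbout \cite{Ha2} obtained this for principal bundles, for $\ph$ coming
from an $r$-matrix and one associator, at the price of deforming the Lie
algebra $\g$.

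We prove that an invariant connection is enough.
For any finite dimensional $\g$ and any invariant $\ph$ we construct an
associator $\Phi$ with the following property.
On every $\g$ manifold with an invariant connection, the classes of invariant
$\Phi$-associative star products correspond bijectively to the classes of
formal $\ph$-Poisson brackets (Theorem~\ref{th:class}).
Neither $\g$ nor its action is deformed.
It follows that \emph{every} admissible bracket on $G/K$ is quantizable for
\emph{every} reductive $K$, of any rank, and likewise on every smooth affine
$G$ variety (Theorem~\ref{th:main}).
For non-reductive $K$ this can fail (Proposition~\ref{th:counter}).
We also prove an existence theorem for actions of arbitrary quasi-Lie
bialgebras (Theorem~\ref{th:exist}).
It covers all proper Poisson actions, and all Poisson homogeneous spaces with
reductive stabilizer of linear algebraic Poisson groups
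(Theorem~\ref{th:groups}).

The proof has two steps.
First we turn the action into a morphism from $\g$ to a twist of a Lie
bialgebra built from the Hochschild complex of $M$.
Then we apply a quantization functor to this morphism.
The Lie bialgebra in question is due to D.~Tamarkin \cite{Ta,Hi}, and its
subalgebra $\Xi$ to Dolgushev, Tamarkin and B.~Tsygan \cite{DTT}.
Halbout \cite{Ha1,Ha2} used Tamarkin's construction in related problems.
The description of actions up to homotopy by a Maurer--Cartan equation
follows \v Severa \cite{Se}.
The quantization functor is that of Enriquez and Halbout \cite{EH}.

Section~\ref{s:Q} collects the properties of this functor.
Section~\ref{s:Hoch} describes the Hochschild complex as a Lie bialgebra and
proves its equivariant formality.
The first step of the proof is made in Section~\ref{s:MC} and the second in
Section~\ref{s:quant}.
Section~\ref{s:hom} contains the applications and the counterexample.

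\section{Quasi-Lie bialgebras and Drinfeld algebras}\label{s:Q}

In this section we fix conventions, state the results we quote, and prove a
lemma on primitive elements.

The ground field $k$ is $\mathbb R$ or $\mathbb C$.
A manifold is a $C^\infty$ manifold, a complex manifold or a smooth complex
variety, and $\cO$ is its sheaf of functions.
Its Gerstenhaber algebra of polyvector fields is $\La(M)$, with $[X,a]=Xa$.
Modules and tensor products over $k\hh$ are completed in each degree.
We put $x\wedge y=x\ot y-y\ot x$.

\subsection{The quantization functor}

For a graded Lie algebra $\fa$, let
$\Om\fa=\bigoplus_{q\ge1}S^q(\fa[-1])$ with the Schouten bracket.
We write $\wedge^q\fa$ for the summands.
A \emph{quasi-Lie bialgebra} structure on $\fa$ consists of a degree one
derivation $\de$ of the product and the bracket, with
$\de\fa\subset\wedge^2\fa$, and an element $\ph\in\wedge^3\fa$ of degree
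three, such that $\de\ph=0$ and $\de^2=[\ph,\cdot\,]$.
Its \emph{twist} $\fa^f$ by an element $f\in\wedge^2\fa$ of degree two has
\[
\de^f=\de+[f,\cdot\,],\qquad \ph^f=\ph+\de f+\tfrac12[f,f].
\]
We give weights $0,1,1,2$ to the bracket, $\de$, $f$ and $\ph$.
A \emph{universal formula} is a series of compositions of these operations
and permutations, with finitely many terms of each weight for a given number
of inputs.

Call a topologically free quasi-Lie bialgebra over $k\hh$ \emph{tame} if,
modulo $\hb$, $\ph$ vanishes and $\de$ is conilpotent.
Universal formulas converge on a tame $\fa$ when $f\equiv0\bmod\hb$.
Indeed, the cocycle identity lets one apply all cobrackets before all
brackets, and long iterated cobrackets of a given element vanish modulo any
given power of $\hb$.
For the same reason they are finite sums on a conilpotent Lie bialgebra
over $k$.

We use the following known results.
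\begin{itemize}
\item[(Q1)] \cite{EK1,EH}
There are universal formulas making $S(\fa)$ into a Drinfeld algebra
(quasi-bialgebra) $Q(\fa)$, with coproduct $\De$ and associator $\Phi$.
In weight zero it is $U\fa$.
In weight one, $\De^{\rm op}-\De=\de$ on $\fa$; this fixes our sign
for $\de$.
In weight two, the alternation of $\Phi$ is a fixed non-zero multiple of
$\ph$.
For $\ph=0$ one has $\Phi=1$, and $Q$ is a given Etingof--Kazhdan functor.
\item[(Q2)] \cite[last section]{EH}
There are universal formulas for a twist $F\in Q(\fa)^{\ot2}$ and an
isomorphism $i:Q(\fa)^F\to Q(\fa^f)$.
For $f=0$ they give $F=1$ and $i=\mathrm{id}$.
\item[(Q3)] \cite{EE2}
The functor $Q$ is an equivalence from topologically free Lie bialgebras over
$k[\![t]\!]$ with cobracket divisible by $t$ to quantized universal
enveloping algebras.
\end{itemize}
These come from statements about props, so they hold for graded modules.
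The last normalization in (Q1) is reached by lifting a universal equivalence
and twist from Lie to quasi-Lie bialgebras.
The one in (Q2) is reached by composing $(i,F)$ with the inverse of its value
at $f=0$.
As in \cite{Dr}, the coproduct of $Q(\fa)^F$ is $F\De F^{-1}$, and its
associator is $F^{23}F^{1,23}\Phi\,(F^{12}F^{12,3})^{-1}$.
Comparing cobrackets gives $F^{\rm op}-F=f$ in weight one.

For a finite dimensional quasi-Lie bialgebra $\g$ over $k$ we put
\[
\g_\hb=(\g\hh,\hb\de,\hb^2\ph),\qquad H=Q(\g_\hb).
\]

\begin{defn}
An action $\rho$ of $\g$ on a manifold with a bivector field $\pi$ is
\emph{quasi-Poisson} (cf.\ \cite{AK}) if
\[
[\pi,\rho(x)]=\rho(\de x),\qquad \tfrac12[\pi,\pi]=\rho(\ph).
\]
It is \emph{Poisson} if moreover $\ph=0$.
A \emph{quantization} of it consists of an action of $H$ on $\cO\hh$ by
series of differential operators, equal to $\rho$ modulo $\hb$, and an $H$
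linear series of bidifferential operators $\star$ such that
\begin{gather*}
a\star b=ab+O(\hb),\qquad a\star b-b\star a=\hb\,\pi(da,db)+O(\hb^2),\\
\star\circ(\star\ot1)=\star\circ(1\ot\star)\circ\Phi .
\end{gather*}
\end{defn}

\begin{rem}\label{r:twist}
For $r\in\wedge^2\g$, the action of $\g^r$ on $(M,\pi+\rho(r))$ is again
quasi-Poisson.
By (Q2) with $f=\hb r$, the rule $\star\mapsto\star\circ F^{-1}$ identifies
the quantizations of the two actions.
\end{rem}

\begin{rem}\label{r:unit}
A quantization always has an $H$ invariant unit.
Suppose that $u\equiv1\bmod\hb$, $hu=\varepsilon(h)u+\hb^nc(h)$ and
$u\star u=u+\hb^nw$.
Applying $h$ to the last equality gives
$c(h)\equiv hw-\varepsilon(h)w\bmod\hb$.
Hence $u-\hb^nw$ is an invariant idempotent modulo $\hb^{n+1}$.
In the limit we obtain an invariant idempotent $u$.
Left and right multiplication by $u$ are idempotent and invertible, so $u$ is
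a unit.
\end{rem}

\subsection{Primitive elements of a twisted bialgebra}

\begin{lm}\label{th:prim}
Let $\fb$ be a conilpotent graded Lie bialgebra over $k$ and $B=Q(\fb)$.
Let $f\in\hb(\wedge^2\fb)\hh$, and let $\phi:\g_\hb\to\fb\hh^f$ be a
morphism, so that $i^{-1}Q(\phi)$ maps $H$ to $B\hh^F$.
Put
\[
\fp=\{p\in\fb\hh:\ \de^fp=0,\ [p,\phi(\g)]=0\}.
\]
There is a natural Lie homomorphism $p\mapsto\hat p$ from $\fp$ to the
primitive elements of $B\hh^F$ which commute with the image of $H$.
If $f\equiv0\bmod\hb^n$, then $\hat p\equiv p\bmod\hb^n$.
\end{lm}

\begin{proof}
Give $\fp$ the zero cobracket.
For a tame $\fa$, the coproduct followed by the two projections is an algebra
map
\[
\theta:Q(\fa\oplus\fp)\to Q(\fa)\ot U\fp ,
\]
which sends $h\in Q(\fa)$ to $h\ot1$.
It is invertible because its part of weight zero is.
So $j(p)=\theta^{-1}(1\ot p)$ defines a Lie homomorphism, natural in $\fa$,
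whose values commute with $Q(\fa)$.

For $\fa=\fb\hh$, the inclusion of $\fp$ in $\fa\oplus\fp$ is a morphism.
Thus $p$ is primitive and $j(p)=p$.
In particular $p$ commutes with $F\in Q(\fa)^{\ot2}$.
Hence $i(p)$ is primitive in $Q(\fb\hh^f\oplus\fp)$.
By naturality of $i$, its two projections are $0$ and $p$.
Therefore, for $\fa=\fb\hh^f$, the element $j(p)=i(p)$ is primitive.

Now let $\fa$ consist of those $x\in\fb\hh$ for which some $\hb^nx$ lies in
$\phi(\g_\hb)$.
It is a quasi-Lie subbialgebra of $\fb\hh^f$, free of finite rank, and
$\fa/\hb\fa$ embeds in $\fb$.
So $Q(\fa\oplus\fp)$ and its tensor square embed in
$Q(\fb\hh^f\oplus\fp)$ and its tensor square, and $j(p)$ is primitive for
this $\fa$ too.
Addition is a morphism $\fa\oplus\fp\to\fb\hh^f$.
Let $\hat p$ be the image of $j(p)$ under its quantization followed by
$i^{-1}$.
The congruence holds because $i\equiv\mathrm{id}\bmod\hb^n$.
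\end{proof}

\section{The Hochschild complex as a Lie bialgebra}\label{s:Hoch}

In this section we recall Tamarkin's construction in the form we need.
We then prove an equivariant version of the formality theorem of \cite{DTT}.

\subsection{Dequantization of braces}

Let $V$ be a graded brace algebra, with operations $u\{v_1,\dots,v_n\}$.
The tensor coalgebra $B(V)=T^c(V)$, spanned by words $[v_1|\dots|v_n]$, is a
bialgebra \cite{GJ}.
The projection to $V$ of $[u]\cdot[v_1|\dots|v_n]$ is $u\{v_1,\dots,v_n\}$.
That of a product of non-empty words vanishes if the left factor is longer
than one letter.

The basic example is $\cE(E)=\bigoplus_{n\ge0}\Hom(E^{\ot n},E)$, where the
braces are insertions with Koszul signs.
The coalgebra $T^c(E)$ is a module coalgebra over $B(\cE(E))$.
A word acts by applying its letters, in order, to disjoint blocks of
consecutive factors in all possible ways.
We always take $E$ concentrated in one degree.
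For $X\in\End E$, the operator $[X,\cdot\,]$ is a derivation of the braces.
We write $L_X$ for its letterwise extension to words.
On $B(\cE(E))$ it equals the commutator with $[X]$.

Let $\fc=\bigoplus_{n\ge1}\fc_n$ be the quotient of the span of non-empty
words by shuffle products.
With the cobracket induced by $\De^{\rm op}-\De$, it is the cofree
conilpotent Lie coalgebra on $V$.
The class of a word is written $(v_1|\dots|v_n)$.

\begin{prop}\label{th:deq}
There is a bracket on $\fc$ making it a Lie bialgebra $\fb(V)$, and an
isomorphism $Q(\fb(V))\cong B(V)$, both natural in $V$.
Let $l_{m,n}:\fc_m\ot\fc_n\to V$ be the bracket followed by projection.

{\rm(I)} The isomorphism and the maps $l_{m,n}$ are given by brace
expressions, and $l_{1,1}$ is the Gerstenhaber bracket.

{\rm(II)} For $u$ of degree zero, the coefficients $\alpha$ and $\beta$ of
$w\{u,v\}$ and $w\{v,u\}$ in $l_{1,2}(w;(u|v))$ satisfy $\alpha-\beta=1$.

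{\rm(III)} If $V=\cE(E)$ and $X\in\End E$, then $\ad_X=L_X$ on $\fb(V)$.
\end{prop}

\begin{proof}
Let $B=B(V)$, and let $B_n$ be the span of words of lengths $1,\dots,n$.
Put
\[
W_w=\sum B_{n_1}\cdots B_{n_j},\qquad \textstyle\sum(n_i-1)\le w ,
\]
the empty product being included.
The graded algebra of $B$ for the length filtration is the shuffle algebra,
which is free commutative on $\fc$.
Lift $\fc_n$ to $B_n$.
Since $[B_m,B_n]\subset B_{m+n-1}$, induction on length shows that the
symmetrized products of the lifts with $\sum(n_i-1)\le w$ span $W_w$.
Thus $\gr^WB$ has a PBW basis, and $\fc$ is closed under commutators in it.
The reduced coproduct maps $B_n$ to $\sum B_j\ot B_{n-j}$, so it lowers the
filtration.
Hence $\gr^WB=U\fc$, and the $t$-adic completion $\mathcal R$ of
$\bigoplus t^wW_w$ is a quantized universal enveloping algebra.
Its classical cobracket is that of $\fc$.

By (Q3), $\mathcal R=Q(\fr)$ for some $\fr$.
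The formulas for $Q$ do not contain $t$.
So, by (Q3) again, the semilinear automorphisms $t\mapsto\lambda t$ of
$\mathcal R$ come from semilinear automorphisms of $\fr$.
Pass to the spans of their eigenvectors and put $t=1$.
We obtain a Lie bialgebra $\fb\subset B$ with $Q(\fb)=B$ and $\gr^W\fb=\fc$.
Its cobracket lowers the filtration, so it is conilpotent.
The projection $B\to V$ induces a Lie coalgebra map $\fb\to\fc$ which is the
identity on the associated graded spaces.
We use it to identify $\fb$ with $\fc$.

(I) Evaluate the natural maps on free brace algebras.
The subspace $V\subset\fb$ has zero cobracket, so its bracket is the
commutator in $B$.

(II) Take for $V$ the span of $u,v,w,z$, whose only non-zero braces are
$w\{u,v\}=-w\{v,u\}=z$.
The element $y=(u|v)$ of $\fb\subset B$ equals $\alpha'[u|v]+\beta'[v|u]$
with $\alpha'-\beta'=1$.
So the commutator of $w$ and $y$ in $B$ projects to $z$.
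This commutator differs from the bracket in $\fb$ by universal expressions in
$w$ and $\de y$.
As $u,v,w$ commute and are killed by $\de$, the only such expression is the
symmetric product, and it vanishes because $\de y$ is skew.
Hence $(\alpha-\beta)z=z$.

(III) Enlarging $E$, we may assume that it is infinite dimensional, so that
the Lie algebra $\End E$ is perfect.
The operator $c_X=\ad_X-L_X$ strictly lowers length.
By (I), $L_X$ is a derivation of $\fb$, so $[L_X,\ad_Y]=\ad_{[X,Y]}$.
It follows that $c_{[X,Y]}=-[c_X,c_Y]$.
Thus $c_X$ lowers length by an arbitrarily large amount, and $c_X=0$.
\end{proof}

We shall use the Koszul duality of commutative and Lie algebras in the
following form.
\begin{itemize}
\item[(K)] The differential $\de$ on $\Om\fb(V)$ preserves the number of
letters.
On the part with $n\ge2$ letters it has a contracting homotopy given by
permutations of the letters.
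\end{itemize}

\subsection{Equivariant formality}

Let $C$ be the graded space of polydifferential operators on $M$, with
$C^0=\cO(M)$.
We do not assume that they vanish on constants.
The brace algebra $V=C[1]$ maps to $\cE(\cO(M')[1])$ for each open
$M'\subset M$, and these maps separate its elements.
Put $\fb=\fb(V)$.
By Proposition~\ref{th:deq}\,(III), vector fields act on $\fb$ by Lie
derivatives.

Let $m_0(a,b)=-ab$ and $d=\ad_{m_0}$.
Then $\Om\fb$ is a differential Gerstenhaber algebra with differential
$\de+d$, and it contains the Hochschild complex $(C,d)$.
Let $\Xi\subset\fb$ be spanned by the words made of functions and at most one
vector field.
The next lemma and its proof are essentially those of \cite{DTT}.

\begin{lm}\label{th:Xi}
$\Xi$ is a Lie subbialgebra stable under $d$.
The algebra map $\Om\Xi\to\La(M)$ which fixes letters and kills longer words
is a morphism of differential Gerstenhaber algebras.
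If $M$ is an affine space with polynomial functions, it is a
quasi-isomorphism.
\end{lm}

\begin{proof}
We write $X,Y$ for vector fields and $a,b,c$ for functions.
They have degrees $0$ and $-1$ in $V$, and $V$ vanishes below degree $-1$.
So on $\Xi$ the only possible component of the bracket other than $l_{1,1}$
is $l_{1,2}(X;(Y|a))$, and it vanishes by Proposition~\ref{th:deq}\,(III).
By the cocycle identity, the bracket of two words is determined by the
$l_{m,n}$, exactly one of which is applied in each term.
Hence $\Xi$ is a subalgebra, and our map preserves brackets.

Let $d_n=l_{1,n}(m_0;\cdot\,)$ be the components of the coderivation $d$.
On $\Xi$ we have $d_1=0$, and by degree only $d_2(a|b)$, $d_2(X|a)$ and $d_3$
on words in $X,a,b$ remain.
Now $m_0\{a\}=0$, functions have no inputs and $X$ has one.
So Proposition~\ref{th:deq}\,(II) gives
\[
d_2(X|a)=\alpha\,m_0\{X,a\}+\beta\,m_0\{a,X\}=aX .
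\]
Also $\de(X|a)=-a\cdot X$.
Thus our map commutes with the differentials on $(X|a)$.
Taking the bracket with a function gives the same on $(a|b)$, so that
$d_2(a|b)=\pm ab$.

Modulo shuffles, a word containing $X$ is a combination of words starting
with $X$.
By Proposition~\ref{th:deq}\,(I),
$d_3(X|a|b)=\lambda\,aXb+\mu\,bXa$ with universal constants.
The equation $d^2(X|a|b|c)=0$ reads
\[
c\,d_3(X|a|b)\pm d_3(aX|b|c)\pm d_3(X|ab|c)\pm d_3(X|a|bc)=0 .
\]
The coefficient of $ab\,Xc$ is a sum of three terms $\pm\lambda$, and that of
$bc\,Xa$ is a sum of three terms $\pm\mu$.
So $\lambda=\mu=0$, and the first two claims follow.

Let $A$ be the polynomial algebra, $L$ its module of derivations and
$A^+=k\oplus A$.
Grade $\Om\Xi$ by the number $p$ of vector fields.
The part with $p\le1$ is the corresponding part of the bar--cobar resolution
of the non-unital commutative algebra $A\oplus L[-1]$.
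So the part $p=0$, with a unit adjoined, is a resolution $P$ of $A^+$, and
the part $p=1$ is a semifree $P$ module $P_1$ resolving $L[-1]$.
The part of degree $p$ is $S^p_PP_1$, which is quasi-isomorphic to
$S^p_{A^+}(A^+\ot_PP_1)$.
Since $L$ is projective over $A^+\cong k\times A$, the map
$A^+\ot_PP_1\to L[-1]$ is a homotopy equivalence.
So is its $p$-th symmetric power, whose target is $\La^p$.
\end{proof}

To make use of a connection we complete these algebras along the diagonals.
The part of $\Om\fb$ with $n$ letters is a direct summand of a sum of copies
of $C^{\ot n}$.
Replace $C^{\ot n}$ by the space $C^{[n]}$ of Taylor series, along the
diagonal of $M^n$, of sections of the external tensor power.
In coordinates, an element of $C^{[n]}$ is a finite sum
$\sum c_I(x_1,\dots,x_n)\,\partial^I$.
Here $\partial^I$ is a tensor product of polydifferential monomials of total
order $|I|$.
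We say that the element lies in $\Fil^j$ if each $c_I$ vanishes on the
diagonal to order at least $j+|I|$.

All our operations are built from permutations and braces, that is, from
differentiations and restrictions to partial diagonals.
So they act on the spaces $C^{[n]}$ and respect $\Fil$.
The identities among them persist, because decomposable tensors are locally
dense.
Take the sum over $n$ and complete it with respect to $\Fil$ in each degree.
This gives a differential Gerstenhaber algebra $\hOm\fb$.
In the same way we obtain $\hOm\Xi$.
The map of Lemma~\ref{th:Xi} extends to $\hOm\Xi$, since it kills $\Fil^1$.
We arrive at the morphisms
\begin{equation}\label{eq:chain}
\La(M)\longleftarrow\hOm\Xi\longrightarrow\hOm\fb\longleftarrow\Om\fb .
\end{equation}
Each of the four algebras contains $\Vect(M)$ as a Lie algebra of closed
elements, which act by Lie derivatives.

\begin{prop}\label{th:formal}
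Let $\fl$ be a Lie algebra of vector fields preserving a linear connection on
$M$.
Then the arrows of \eqref{eq:chain} are $\fl$ equivariant homotopy
equivalences of complexes.
A Hochschild $2$-cocycle $\nu$ represents the bivector field $\pi$ given by
\begin{equation}\label{eq:sign}
\pi(da,db)=\nu(b,a)-\nu(a,b).
\end{equation}
\end{prop}

\begin{proof}
Let $N=\dim M$.
Symmetrized covariant derivatives identify differential operators with their
full symbols.
They also identify Taylor series in $x_2,\dots,x_n$ at $x_1$ with sequences
of tensors.
So the filtrations $\Fil$ on $C$ and on $\hOm\Xi$ split equivariantly.

Suppose that a complete filtered complex has such a splitting, and that its
associated graded complex consists of the sections of bundles associated with
an acyclic complex of rational $GL_N$ modules.
The latter has a $GL_N$ equivariant contraction.
This gives an equivariant operator $h$ on our complex whose commutator with
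the differential is $1+n$, where $n$ raises the filtration.
Then $h(1+n)^{-1}$ is an equivariant contraction.

This applies to the cone of the Hochschild--Kostant--Rosenberg map
$\La(M)\to C$, since the cobar complex of the coalgebra $S(k^N)$ has
cohomology $\wedge k^N$.

It also applies to the cone of $\hOm\Xi\to\La(M)$.
Its differential involves only permutations and restrictions to diagonals.
So the complex of $GL_N$ modules is the translation invariant part of the
cone $Z$ of $\Om\Xi\to\La$ for polynomial functions on $k^N$.
By Lemma~\ref{th:Xi}, $Z$ is acyclic.
Each of the $N$ infinitesimal translations is a surjective endomorphism of
the common kernel of the preceding ones on $Z$.
Hence these kernels are all acyclic, and the last one is the invariant part.

Next, the homotopy in (K) anticommutes with $d_1$, and the $d_n$ with $n\ge2$
lower the number of letters.
So the same formula $h(1+n)^{-1}$ contracts $\Om\fb/C$.
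This contraction is built from permutations and braces, so it also contracts
$\hOm\fb/C$.
Thus $C\to\Om\fb$ and $C\to\hOm\fb$ are equivariant homotopy equivalences,
and so is the right arrow of \eqref{eq:chain}.

The source and the target of the middle arrow are now both equivariantly
homotopy equivalent to their cohomology.
For the source this is $\La(M)$.
For the target it is $\Ha(C)$, which the Hochschild--Kostant--Rosenberg map,
suitably normalized, identifies with $\La(M)$ as a Lie algebra.
The induced map on cohomology preserves brackets, is the identity on
functions and commutes with restriction to open sets.
A polyvector field is determined by its iterated brackets with local
functions, so the induced map is the identity.
Finally, $[[\pi,a],b]=-\pi(da,db)$ and $[[\nu,a],b]=\nu(a,b)-\nu(b,a)$, which
gives \eqref{eq:sign}.
\end{proof}

\section{Quasi-Poisson actions as Maurer--Cartan elements}\label{s:MC}

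In this section we carry a quasi-Poisson action of $(\g,\de,\ph)$ on
$(M,\pi)$ along the chain \eqref{eq:chain} and bring the result to a normal
form.
Throughout, $\fl\subset\g$ is a subalgebra with $\de(\fl)=0$ which preserves
a connection on $M$.

\subsection{The equation}

Let $e_a$ be a basis of $\g$ and $\xi^a$ the dual basis, both regarded as odd
variables.
Put $\partial_a=\partial/\partial\xi^a$, and sum over repeated indices.
The axioms of a quasi-Lie bialgebra say that the cubic polynomial
\[
\Theta(\xi,e)=-\tfrac12\xi^a\xi^b[e_a,e_b]+\hb\,\xi^a\de(e_a)-\hb^2\ph
\]
satisfies $\Theta^a\partial_a\Theta=0$, where
$\Theta^a=\partial\Theta/\partial e_a$.

Let $(\cG,d_\cG)$ be one of the algebras in \eqref{eq:chain}.
Extend its operations $\wedge\g^*$-linearly to $\wedge\g^*\ot\cG\hh$.
For $\gamma$ of degree two put
\begin{align*}
R(\gamma)&=d_\cG\gamma+\tfrac12[\gamma,\gamma]+\Theta(\xi,\partial\gamma),\\
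D_\gamma y&=d_\cG y+[\gamma,y]+\Theta^a(\xi,\partial\gamma)\,\partial_ay ,
\end{align*}
where $\partial_a\gamma$ is substituted for $e_a$.
The operator $D_\gamma$ is the derivative of $R$ at $\gamma$.
For $\gamma=P+\xi^ax_a$ with $P,x_a\in\cG\hh$, let $x$ be the algebra map
$e_a\mapsto x_a$.
Then $R(\gamma)=0$ means that $x$ is a Lie homomorphism on $\g$ and
\begin{equation}\label{eq:comp}
d_\cG P+\tfrac12[P,P]=\hb^2x(\ph),\qquad
d_\cG x_a+[P,x_a]=\hb\,x(\de e_a).
\end{equation}
Put $\gamma_0=\xi^a\rho(e_a)$.
Then $\gamma_0+\hb\pi$ solves the equation in $\La(M)$.

We have the Bianchi identity
\begin{equation}\label{eq:bianchi}
D_\gamma R(\gamma)=0 .
\end{equation}
Indeed, let $\nabla=d_\cG+[\gamma,\cdot\,]$ and
$R_0=d_\cG\gamma+\frac12[\gamma,\gamma]$.
Then $\nabla R_0=0$ and $\nabla\partial_a\gamma=-\partial_aR_0$.
Hence $\nabla\Theta(\xi,\partial\gamma)=-\Theta^a\partial_aR_0$.
The remaining term is
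$\Theta^a\partial_a\Theta+\Theta^a\Theta^b\partial_a\partial_b\gamma$, which
is zero.

Let $\cK(\cG)=(\wedge(\g/\fl)^*\ot\cG)^\fl$ be the relative
Chevalley--Eilenberg complex.
Its differential is $D=d_\cG+d_{CE}$, which is $D_{\gamma_0}$ modulo $\hb$.
We only consider $\gamma\in\gamma_0+\hb\cK^2\hh$, and call such a $\gamma$ a
\emph{solution} if $R(\gamma)=0$.
Since $\de(\fl)=0$, the tensors $\de$, $\ph$ and $\pi$ are $\fl$ invariant,
and $\xi^a\de(e_a)$ involves only $(\g/\fl)^*$.
So $R(\gamma)\in\hb\cK^3\hh$, and $\gamma_0+\hb\pi$ is a solution in this
sense.

For $u\in\hb\cK^1\hh$, the flow $\dot\gamma=D_\gamma u$ preserves solutions.
Indeed, \eqref{eq:bianchi} applied to $\gamma(t)+dt\,u$ over $k[t,dt]$ gives
a homogeneous linear differential equation for $R(\gamma(t))$.
These flows generate \emph{gauge equivalence}.
The part of the coefficient of $\hb$ in a solution which is free of $\xi$ is
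a cocycle in $\cG$.
Its cohomology class is gauge invariant, and we call it the
\emph{infinitesimal} of the solution.

\begin{lm}\label{th:transfer}
For each arrow $\psi:\cG'\to\cG$ of \eqref{eq:chain}, every solution $\gamma$
in $\cG$ is gauge equivalent to the image of a solution in $\cG'$.
\end{lm}

\begin{proof}
By Proposition~\ref{th:formal} and the filtration by degree in $\xi$, the map
$\cK(\cG')\to\cK(\cG)$ is a quasi-isomorphism.
Suppose that, modulo $\hb^{n+1}$, we have $\gamma=\psi\gamma'+\hb^ny$ and
$R(\gamma')=\hb^nz$.
For $n=1$ this holds with $\gamma'=\gamma_0$.
Then $Dz=0$ by \eqref{eq:bianchi}, and $\psi z=-Dy$.
The cone of $\psi$ is acyclic, so $z=-Dy'$ and $y=\psi y'+Du$ for some
$y'$ and $u$.
Replace $\gamma'$ by $\gamma'+\hb^ny'$, and apply to $\gamma$ the flow of
$-\hb^nu$.
This raises $n$ by one, and the process converges.
\end{proof}

\subsection{The normal form}

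\begin{prop}\label{th:normal}
Suppose that $\Ha^2(\g,\fl;\cO(M))=0$.
Then there exist

{\rm(I)} $f\in\hb^2(\wedge^2\fb)\hh$ and a morphism
$\phi:\g_\hb\to\fb\hh^f$ with $\phi\equiv\rho\bmod\hb$;

{\rm(II)} $m=m_0+\hb\nu+\cdots\in\fb^1\hh$ with $\de^fm=0$,
$[m,\phi(\g)]=0$ and $[m,m]=0$, where $\nu$ is a Hochschild cocycle
representing $\pi$.
\end{prop}

\begin{proof}
Lemma~\ref{th:transfer} gives a solution $\gamma$ in $\Om\fb$ with
infinitesimal $\pi$.
Say that $\wedge^p\g^*\ot\wedge^q\fb$ has \emph{height} $p+q$.
In $D=d+(\de+d_{CE})$, the first summand preserves height and the second
raises it by one.
By (K), the cohomology of $\de+d_{CE}$ on $\cK$ in height $w$ and total
degree two is $\Ha^{w-1}(\g,\fl;C^{3-w})$.
This vanishes for $w>3$ because $C$ has no negative degrees, and for $w=3$ by
assumption.

Suppose that $\gamma\equiv\gamma'+\hb^ny\bmod\hb^{n+1}$, where $\gamma'$ has
height at most two.
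Then $R(\gamma')$ has height at most three, and hence so has $Dy$.
If the top component $y_w$ of $y$ has height $w\ge3$, it is therefore closed
for $\de+d_{CE}$.
So $y_w=(\de+d_{CE})u$ with $u$ of height $w-1$, and the flow of $-\hb^nu$
lowers the top height of $y$.
Repeating this, and then using induction on $n$, we bring $\gamma$ to height
at most two:
\[
\gamma=(m-m_0)+f+\xi^a\phi(e_a),\qquad
m,\ \phi(e_a)\in\fb\hh,\quad f\in\hb(\wedge^2\fb)\hh .
\]
The first equation of \eqref{eq:comp} splits into
\[
[m,m]=0,\qquad \de^fm=0,\qquad \de f+\tfrac12[f,f]=\hb^2\phi(\ph).
\]
The second splits into $[m,\phi(e_a)]=0$ and
$\de^f\phi(e_a)=\hb\,\phi(\de e_a)$.
So $\phi$ is a morphism.

The coefficient $f_1$ of $\hb$ in $f$ satisfies $\de f_1=0$.
By (K), $f_1=\de u$ with $u\in(\fb^0)^\fl$.
The flow of $-\hb u$ preserves the above form of $\gamma$ and removes $f_1$.
Now $\de^fm=0$ gives $\de\nu=0$, so $\nu\in C^2$.
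Its class is the infinitesimal $\pi$.
\end{proof}

\section{Quantization of quasi-Poisson manifolds}\label{s:quant}

In this section we turn the normal form into a star product.
For $\de=0$ we then show that the action need not be deformed, and we
classify the quantizations.

\subsection{From primitive elements to multiplications}\label{s:mult}

Let $f\equiv0\bmod\hb^2$ and $\phi$ be as in
Proposition~\ref{th:normal}\,(I), and let $F$ and $\fp$ be as in
Lemma~\ref{th:prim}.
For an open set $M'$, the algebra $B\hh$, where $B=B(V)$, acts on
$T=T^c(\cO(M')[1])\hh$.
We denote by $T_n$ the part of $T$ of length $n$.
An element of degree $j$ maps $T_n$ to $T_{n-j}$.
It acts by sums of tensor products of polydifferential operators, and this
class of maps is closed under composition.
In particular $H$ acts on each $T_n$.
On $T_1=\cO(M')\hh$ it acts by differential operators deforming $\rho$.

The map $\De_F=F\circ\De:T\to T\ot T$ is linear over $B\hh^F$.
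The associator of $B\hh^F$ is the image of the associator $\Phi$ of $H$, so
\[
(1\ot\De_F)\De_F=\Phi\,(\De_F\ot1)\De_F .
\]
Let $\De_{ij}:T_{i+j}\to T_i\ot T_j$ be the components of $\De_F$.
They are $H$ linear, and they are congruent to the identity modulo $\hb^2$,
hence invertible.
For $m\in\fp^1$ define the $H$ linear bidifferential product
\[
\star_m=-\hat m\circ\De_{11}^{-1}:T_1\ot T_1\to T_1 .
\]
Since $\hat m$ is primitive,
$\De_{11}\hat m=(\hat m\ot1)\De_{21}+(1\ot\hat m)\De_{12}$ on $T_3$.
The second term carries a Koszul sign.
Therefore
\begin{equation}\label{eq:assoc}
\tfrac12\widehat{[m,m]}\big|_{T_3}=\hat m^2\big|_{T_3}=
\Big(\star_m\circ(\star_m\ot1)-\star_m\circ(1\ot\star_m)\circ\Phi\Big)
(\De_{11}\ot1)\De_{21}.
\end{equation}

\begin{thm}\label{th:exist}
Consider a quasi-Poisson action of a finite dimensional quasi-Lie bialgebra
$\g$ on $(M,\pi)$.
Suppose that a subalgebra $\fl$ with $\de(\fl)=0$ preserves a connection on
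$M$, and that $\Ha^2(\g,\fl;\cO(M))=0$.
Then the action has a quantization.
\end{thm}

\begin{proof}
Take $m$ from Proposition~\ref{th:normal}.
By \eqref{eq:assoc}, $\star_m$ is $\Phi$-associative.
By Lemma~\ref{th:prim}, $a\star_mb\equiv ab-\hb\nu(a,b)\bmod\hb^2$.
By \eqref{eq:sign}, the commutator is $\hb\pi$ modulo $\hb^2$.
\end{proof}

\subsection{The associator}

For the rest of the section $\de=0$, so that $\ph$ is invariant, and
$\fl=\g$.
Let $V_0$ be the augmentation ideal of $U\g$.
It is a brace algebra in degree zero, with $u\{v\}=uv$ and no higher braces.
Put $\fb_0=\fb(V_0)$ and $B_0=B(V_0)$.
The primitive elements $\g\subset V_0$ generate a copy of $U\g$ in $B_0$.
The projection to words of length at most one maps it isomorphically onto
$k\oplus V_0$.

By (K), the cohomology of $((\Om\fb_0)^\g,\de)$ is concentrated in
$\wedge^1$.
Hence we can fix
\[
f\in\hb^2(\wedge^2\fb_0)^\g\hh\qquad\text{with}\qquad
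\de f+\tfrac12[f,f]=\hb^2\ph .
\]
Indeed, for any invariant $f$ the error in this equation is killed by
$\de^f$.
So its leading term is $\de$-closed and can be removed.
The inclusion $\g_\hb\to\fb_0\hh^f$ is a morphism, and it gives a map
$H\to B_0\hh^F$.

Let $V$ be $C[1]$, or $\cE(E)$ for a $\g$ module $E$.
The action of $\g$ gives a brace morphism $V_0\to V$, and we keep the
notation $f$ and $F$ for the images.
The Lie algebra $\fp$ of Lemma~\ref{th:prim} is the kernel of $\de^f$ on
$\fb(V)^\g\hh$.
On invariant elements $(\de^f)^2=0$.
So (K) allows us to lift any element of $V^\g$ to $\fp$ order by order, and
\begin{equation}\label{eq:flat}
\fp/\hb\fp=V^\g .
\end{equation}
The derivations $L_x$, $x\in\g$, kill $f$, $\ph$ and $\fp$.
By naturality they kill $F$ and all $\hat p$.
Thus $F$ commutes with $\De(U\g)$, and $\hat p$ commutes with $U\g$.

\begin{prop}\label{th:Phi}
The map $H\to B_0\hh^F$ is an isomorphism onto $U\g\hh$.
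So $H$ is $U\g\hh$ with its usual product and coproduct and with an invariant
associator $\Phi\equiv1\bmod\hb^2$.
\end{prop}

\begin{proof}
Let $E$ be the tensor algebra of the left regular module $U\g$, placed in
degree zero, and let $V=\cE(E)$.
We claim that an element $z\in B_0$ whose image commutes with $V^\g$ lies in
$U\g$.
Subtracting an element of $U\g$, we may assume that $z$ has no components of
length at most one.
Suppose that its shortest non-zero component is $z_n\in V_0^{\ot n}$.
Then $z$ acts by zero on $E$ and by $z_n$ on $E^{\ot n}$.
The concatenation $g:E^{\ot n}\to E$ lies in $V^\g$, so $g\circ z_n=0$.
Evaluating on $n$ copies of $1\in U\g\subset E$ gives $z_n=0$, a
contradiction.

Now let $h$ be in the image of $H$, and suppose that $h=u+\hb^nz$ with
$u\in U\g\hh$.
Both $h$ and $u$ commute with all $\hat p$.
By \eqref{eq:flat}, $z$ commutes with $V^\g$ modulo $\hb$, so it lies in
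$U\g$ modulo $\hb$.
By induction, $h\in U\g\hh$.
The map $H\to U\g\hh$ is the identity modulo $\hb$, so it is bijective.
The coproduct is the usual one because $F$ commutes with $\De(U\g)$.
Since this coproduct is coassociative, $\Phi$ is invariant.
\end{proof}

The associator $\Phi$ was constructed from $(\g,\ph)$ alone, without
reference to a manifold.

\subsection{Classification}

Two invariant star products are \emph{equivalent} if they are conjugate by a
series $1+\hb D_1+\cdots$ of invariant differential operators.
A \emph{formal $\ph$-Poisson bracket} is a series
$s_\hb=s+\hb s_1+\cdots$ of invariant bivector fields with
$\frac12[s_\hb,s_\hb]=\rho(\ph)$.
Two of them are equivalent if they are related by
$\exp(\hb\Vect(M)^\g\hh)$.

\begin{thm}\label{th:class}
Let $\g$ be a finite dimensional Lie algebra and $\ph\in(\wedge^3\g)^\g$, and
let $\Phi$ be as in Proposition~\ref{th:Phi}.
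Let $\g$ act on $M$ and preserve a connection.
There is a bijection between the classes of formal $\ph$-Poisson brackets on
$M$ and the classes of $\g$ invariant $\Phi$-associative star products.
Under it, $a\star b-b\star a=\hb\,s(da,db)+O(\hb^2)$.
In particular, every $\ph$-Poisson bracket on $M$ has a $\g$ invariant
$\Phi$-associative quantization.
\end{thm}

\begin{proof}
Now $\cK(\cG)=\cG^\g$.
The solutions of Section~\ref{s:MC} are the Maurer--Cartan elements of the
curved differential Lie algebra $\cG^\g\hh$, whose curvature is
$-\hb^2\rho(\ph)$.
For $\cG=\La(M)$ they are the series $\hb s_\hb$.

Consider any morphism of topologically free curved differential Lie algebras,
with curvature divisible by $\hb$, which is a quasi-isomorphism modulo $\hb$.
It induces a bijection on gauge classes of Maurer--Cartan elements divisible
by $\hb$.
Surjectivity is proved as in Lemma~\ref{th:transfer}.
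For injectivity, twist by one of the two given elements to remove the
curvature, and apply the Goldman--Millson theorem in its complete form
\cite{DR}.
We apply this to the arrows of \eqref{eq:chain} and to one more map.

Choose $\tilde m\in\fp^1$ lifting $m_0$.
Give $\fp$ the differential $\ad_{\tilde m}$ and the curvature
$\frac12[\tilde m,\tilde m]$.
Its inclusion into $(\Om\fb)^\g\hh$, twisted by $f+\tilde m-m_0$, is a
morphism.
By \eqref{eq:flat}, it reduces modulo $\hb$ to the quasi-isomorphism
$C^\g\to(\Om\fb)^\g$.
So the classes of formal $\ph$-Poisson brackets correspond to the elements
$m=m_0+\hb\nu+\cdots\in\fp^1$ with $[m,m]=0$, taken modulo
$\exp(\hb\ad\fp^0)$.
The cocycle $\nu$ represents $s$.

Apply Section~\ref{s:mult} with $\phi=\rho$.
By Proposition~\ref{th:Phi}, $H=U\g\hh$ acts on $T_1$ through $\rho$.
For $p\in\fp^{n-1}$ let $\kappa(p):T_n\to T_1$ be the restriction of
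$\hat p$.
The map $\kappa:\fp\to V^\g\hh$ is the identity modulo $\hb$, so it is
bijective by \eqref{eq:flat}.
Hence $m\mapsto\star_m$ is a bijection from $\fp^1$ onto all series of
invariant bidifferential operators.
By \eqref{eq:assoc}, $\star_m$ is $\Phi$-associative if and only if
$[m,m]=0$.

For $p\in\hb\fp^0$, the operator $e^{\hat p}$ is an automorphism of
$(T,\De_F)$.
So replacing $m$ by $e^{\ad p}m$ conjugates $\star_m$ by $e^{\kappa(p)}$.
Every equivalence has the form $e^{\kappa(p)}$.
The commutator is computed as in Theorem~\ref{th:exist}.
\end{proof}

Principal bundles carry invariant linear connections.
So Theorem~\ref{th:class} contains, for our associator, the statement
conjectured in \cite{EE1} and recalled in \cite{Ha2}, with $\g$ undeformed
and $\ph$ arbitrary.

\section{Manifolds with quantizable Poisson brackets}\label{s:hom}

In this section we first treat arbitrary Poisson groups.
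We then exhibit an admissible bracket which is not quantizable, and finally
return to $U_\hb(\g,r)$.

\subsection{Actions of Poisson groups}

\begin{thm}\label{th:groups}
A Poisson action of a connected Poisson group $G$ on $M$ has a quantization
over the Etingof--Kazhdan quantum group in each of the following cases.

{\rm(I)} $G$ is a real Lie group and the action is proper.

{\rm(II)} $G$ is a complex linear algebraic group, $M$ is a smooth affine
variety, and the rational cohomology $\Ha^2(G,\cO(M))$ vanishes.
This holds for every such $M$ if $G$ is reductive.
It holds for every $G$ if $M=G/K$ with $K$ reductive.
\end{thm}

\begin{proof}
Let $L$ be a maximal compact subgroup in case (I) and a Levi subgroup in case
(II).
The Poisson structure of $G$ is a group cocycle with values in $\wedge^2\g$,
and its restriction to $L$ is a coboundary.
So there is $r\in\wedge^2\g$ with $\de^r(\fl)=0$.
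By Remark~\ref{r:twist}, it suffices to quantize the action of $\g^r$.

In both cases $M$ has a connection, and averaging gives an $L$ invariant one.
The space $\Ha^2(\g,\fl;\cO(M))$ is the differentiable cohomology of $G$ in
case (I) \cite{HM} and its rational cohomology in case (II) \cite{Ho}.
The former vanishes for proper actions \cite[Proposition~1]{Cr}.
So Theorem~\ref{th:exist} applies.
For the last claim, $G/K$ is affine, and $\cO(G/K)=\cO(G)^K$ is a direct
summand of the injective $G$ module $\cO(G)$.
\end{proof}

\subsection{A bracket which is not quantizable}

Symplectic actions without invariant star products go back to Fronsdal
\cite{Fr}.
The passage from a star product to a connection is due to Lichnerowicz; see
\cite{GR}.
We check that the same phenomenon occurs for admissible brackets.

\begin{prop}\label{th:counter}
Let $G=SL_3(\mathbb C)$, and let $M$ be the adjoint orbit of $e=E_{13}$.
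For any invariant $\ph$, the Kirillov--Kostant bracket $s$ on $M$ is
$\ph$-Poisson.
It has no $\g$ invariant $\Phi$-associative quantization by holomorphic
bidifferential operators.
\end{prop}

\begin{proof}
Each monomial of $\ph$ contains a positive root vector, and these vectors
fix $e$.
So $\rho(\ph)=0$, and $s$ is $\ph$-Poisson.

Suppose that a quantization exists.
After an invariant twist congruent to $1$ modulo $\hb^2$, we may assume that
$\Phi\equiv1+c\hb^2\ph\bmod\hb^3$ \cite{Dr}.
We obtain an invariant product $ab+\hb\mu_1(a,b)+\hb^2\mu_2(a,b)$ which is
associative modulo $\hb^3$.
By Remark~\ref{r:unit}, we may assume that the $\mu_j$ vanish on constants.

The space $T_eM=[\g,e]$ has the basis $h=E_{11}-E_{33}$, $x=E_{12}$,
$y=E_{23}$, $e$.
The elements $e,x,y$ of the stabilizer act on $S(T_eM)$ by
$-2e\partial_h$, $e\partial_y-x\partial_h$ and $-e\partial_x-y\partial_h$.
So the invariant symmetric tensors on $M$ are the polynomials in the Euler
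field.
In particular, each homogeneous one is the symbol of an invariant
differential operator.

The top symbol of a Hochschild $2$-cocycle is the coboundary of a unique
symmetric tensor if its total order exceeds two.
The same holds in order two if the cocycle is symmetric.
Hence invariant equivalences remove the symmetric part of $\mu_1$, so that
$\mu_1=\frac12s$.
In Darboux coordinates, $\mu_2$ then differs from the second Moyal term by a
cocycle.
So invariant equivalences also reduce the total order of $\mu_2$ to four.
Its symbol is now the Moyal symbol plus the coboundary of a symmetric
$4$-tensor.
This tensor is determined by the $(3,1)$ component of the symbol, so it is
invariant and can be removed too.

Now $\mu_2$ is an invariant bilinear form on the bundle of $2$-jets of
functions modulo constants.
It is non-degenerate on the subbundle $S^2T^*M$.
The orthogonal complement of this subbundle defines an invariant torsion free
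connection.
In normal coordinates at $e$ the field $\rho(e)$ is then linear.
Its linear part has rank one, so its zero set has dimension three near $e$.
But this zero set consists of the matrices $ax+by+ce\ne0$ with $ab=0$, and it
has dimension two.
This is a contradiction.
\end{proof}

\subsection{$U_\hb(\g,r)$ invariant quantization}

Let $r\in\wedge^2\g$ have an invariant square, and put $\ph=-\frac12[r,r]$.
The Lie bialgebra $(\g,[r,\cdot\,])$ is the twist of $(\g,0,\ph)$ by $r$.
By (Q2) and Proposition~\ref{th:Phi}, its quantization $U_\hb(\g,r)$ is a
twist of $(U\g\hh,\De,\Phi)$.
In particular it is $U\g\hh$ as an algebra, and so it acts on $\cO\hh$
through $\rho$.
For semisimple $\g$, any two such identifications differ by an inner
automorphism.
So invariance here has the same meaning as in \cite{Os}.

Theorem~\ref{th:class} and Remark~\ref{r:twist} now give our main result.

\begin{thm}\label{th:main}
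Let $\g$ be a finite dimensional Lie algebra, let $r\in\wedge^2\g$ have an
invariant square, and let $M$ be a $\g$ manifold with an invariant
connection.

{\rm(I)} Every admissible Poisson bracket $s+\rho(r)$ on $M$ has a
$U_\hb(\g,r)$ invariant quantization.

{\rm(II)} Up to equivalence, the $U_\hb(\g,r)$ invariant star products on $M$
are in bijection with the formal $\ph$-Poisson brackets.

In particular, both statements hold when $G$ is a simple complex group, $r$
is any Belavin--Drinfeld r-matrix, and $M$ is $G/K$ for any reductive
subgroup $K$, or any smooth affine $G$ variety.
\end{thm}

The invariant connection in the last sentence was obtained in the proof of
Theorem~\ref{th:groups}.
The resulting operators are algebraic, so they also act on holomorphic and on
smooth functions.
By Proposition~\ref{th:counter}, statement (I) becomes false if the
connection, or the reductivity of $K$, is simply omitted.

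On the manifolds $M_{l\alpha}$, the operator $[s,\cdot\,]$ is injective on
invariant bivector fields \cite[Theorem~6.2]{Os}.
This forces $s_\hb=s$.
So the quantization constructed in \cite{Os} is unique up to equivalence.

\begin{rem}
Two questions are not settled here.
We do not know whether the condition on $\Ha^2$ in Theorem~\ref{th:exist} can
be dropped when $\fl\ne\g$.
Nor do we determine which admissible brackets are quantizable on a manifold
without an invariant connection.
\end{rem}

\end{document}
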